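\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Tight Bounds for Deterministic Parallel Searching\\ in Totally Monotone Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the deterministic parallel complexity of finding the row minima of an $n\times n$ totally monotone matrix. On a CRCW PRAM with $p\le n^2$ processors, the time needed is
\[
\Theta\!\left(\frac np+\frac{\log n}{\log\bigl(2+(p\log n)/n\bigr)}\right).
\]
For instance, $n$ processors need $\Theta(\log n/\log\log n)$ time. With $n/\log n$ processors our method runs in $O(\log n)$ time even on an EREW PRAM; the best previous deterministic PRAM bound for linear work was $O(\log^2 n)$ time, with concurrent reads. The lower bound counts only rounds of access to the matrix, and holds for Monge matrices of $O(\log^2 n)$-bit integers. Thus, of the two randomized linear-work bounds given by Raman and Vishkin in 1994, the $O(\log n)$ EREW bound can be met deterministically and the $O(\log\log n)$ CRCW bound cannot. We also show that the length of the entries matters: for Monge matrices of polynomially bounded integers, the time needed by $n$ processors drops to $\Theta(\sqrt{\log n/\log\log n})$.
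\end{abstract}

\section{Introduction}

Many problems in computational geometry and dynamic programming reduce to finding the smallest entry in each row of a large matrix that is never written down. For example, the farthest neighbor of every vertex of a convex polygon can be found in this way, using a matrix of distances whose entries are computed on demand. Aggarwal, Klawe, Moran, Shor, and Wilber~\cite{smawk} identified a property of such matrices, total monotonicity, that allows all row minima of an $n\times n$ matrix to be found in $O(n)$ time. Their algorithm, known as SMAWK, is now a standard tool.

SMAWK chooses each comparison according to the outcome of the one before, however, and it has been difficult to parallelize. Raman and Vishkin~\cite{rv} gave fast parallel algorithms that do linear work by means of random sampling, and they asked whether randomness can be avoided. In this paper we determine how fast a deterministic algorithm can be, for every number of processors.

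\subsection{Totally Monotone Matrices}

We number rows and columns from $0$. A column \emph{beats} another in row $i$ of a matrix $A$ if its entry in that row is smaller, with ties going to the column on the left. The matrix is \emph{totally monotone} if, for all columns $j<j'$,
\begin{equation}\label{eq:tm}
\text{if $j'$ beats $j$ in some row, then it beats $j$ in all later rows.}
\end{equation}
Equivalently, if $j$ beats $j'$ in some row, then it does so in all earlier rows. The \emph{winner} $w_X(i)$ of a set $X$ of columns is the member of $X$ that beats all the others in row $i$. By~\eqref{eq:tm}, it is nondecreasing in $i$. The \emph{matrix searching} problem is to list, for every row, the winner among all columns.

The main examples are the \emph{Monge} matrices, which satisfy
\[
A[i,j]+A[i',j']\le A[i,j']+A[i',j]\qquad\text{for $i<i'$ and $j<j'$.}
\]
It suffices to check this for adjacent rows and columns. Both properties are preserved by taking submatrices and by repeating the last row or column, so we pad matrices freely.

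\subsection{Parallel Models}

We use the PRAM with exclusive reads and writes (EREW), with concurrent reads (CREW), or with concurrent reads and writes (CRCW); see~\cite{jaja}. On a \emph{Common} CRCW PRAM, simultaneous writers to a location must write the same value. On an \emph{Arbitrary} CRCW PRAM, any one of them succeeds. \emph{Work} is time multiplied by the number of processors. Words have $O(\log n)$ bits, and numerical parameters that depend only on the size of the problem and of the machine are supplied with the input.

As usual for this problem, any processor can \emph{probe} the matrix, that is, obtain $A[i,j]$ from $i$ and $j$, in constant time, and probes cause no memory conflicts. (If an application evaluates entries by reading shared data, an EREW bound becomes a CREW bound.) Except in Section~\ref{sec:short}, our algorithms only copy and compare entries. Our lower bounds allow arbitrary computation on entries, free of charge.

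\subsection{Related Prior Work}

Aggarwal and Park~\cite{ap} gave early parallel algorithms for matrix searching. Atallah and Kosaraju~\cite{ak} achieved $O(\log n)$ time with $n$ EREW processors. Raman and Vishkin~\cite{rv} achieved linear work with high probability, in $O(\log n)$ time on the EREW PRAM and in $O(\log\log n)$ time on the CRCW PRAM. Bradford, Fleischer, and Smid~\cite{bfs} gave a deterministic CRCW algorithm with $O(n\sqrt{\log n})$ work and $O(\log n\log\log n)$ time.

The closest work to ours is the recent paper of Ding~\cite{ding}, who gave the first deterministic algorithm with linear work and polylogarithmic time. It has optimal $O(\log n)$ span in the binary fork-join model, so it uses $O(\log n)$ rounds of probes, and it yields a linear-work CREW algorithm with time $O(\log^2 n)$. Ding's span lower bound comes from the cost of creating tasks and does not apply to a PRAM. Ding also proves a round lower bound for a subroutine, finding an approximate median with a linear number of threshold queries, while noting that matrix searching permits other comparisons as well. We use several ideas that appear in that paper, and point them out as they arise.

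We know of no earlier deterministic algorithm that takes $o(\log n)$ time with $n$ processors, and of no earlier lower bound that excludes deterministic $O(\log\log n)$ time with linear work.

\subsection{Our Results}

We prove that the deterministic complexity of matrix searching on a $p$-processor CRCW PRAM, for $1\le p\le n^2$, is $\Theta(\tau(n,p))$, where
\[
\tau(n,p)=\frac np+\frac{\log n}{\log\bigl(2+(p\log n)/n\bigr)}.
\]
The upper bound is Theorem~\ref{thm:upper}. For $p\le n/\log n$ it holds on the EREW PRAM, where it saves a factor of $\log n$ in processors over~\cite{ak} and a factor of $\log n$ in time over the CREW bound of~\cite{ding}. Its main ingredient is a way of eliminating columns on a schedule that does not depend on the matrix, so that processors need not be reallocated while the elimination is in progress.

The lower bound is Corollary~\ref{cor:lower}. It shows that deterministic linear work forces $\Omega(\log n)$ time on every kind of PRAM, which is exponentially more than the randomized bound. The difficulty here is that the algorithm sees numerical values, and the Monge inequalities let these values constrain entries that it has not seen.

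Finally, Theorem~\ref{thm:short} shows that $n$ processors search a Monge matrix of $b$-bit integers in $\Theta(\sqrt{b/\log\log n})$ time, for $3\log n\le b\le\log^2 n/\log\log n$. Entries of superlogarithmic length are therefore necessary for the general lower bound.

\section{Some Basic Tools}\label{sec:tools}

Fix a power of two $\kappa$ with $2\le\kappa\le n$, and let $L\ge2$ be the smallest power of two with $\kappa^L\ge n$. Then $L=\Theta(\log n/\log\kappa)$. A \emph{team} is a set of $\kappa^3$ processors. In this section and the next, the machine is an EREW PRAM if $\kappa=2$ and a Common CRCW PRAM otherwise. In either case a team can find the winners of $\kappa$ columns in $O(\kappa)$ rows in constant time, by comparing all pairs.

An \emph{instance} consists of a sorted array $C$ of at most $n$ columns of $A$, and of $r\le n$ rows of $A$ that are evenly spaced, except possibly for the last. We renumber the rows $0,\dots,r-1$, and regard rows $r,\dots,\kappa^L-1$ as copies of row $r-1$. Translating a row number requires only arithmetic. A \emph{cell of depth $d$}, for $0\le d\le L$, is one of the $\kappa^d$ equal intervals that partition $[0,\kappa^L)$. The cells form a $\kappa$-ary tree whose leaves are single rows.

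\subsection{Pipelined Searching}

We begin with a method that is fast but uses too many processors. It is a simple form of cascading divide-and-conquer, in the spirit of~\cite{acg,ak}.

\begin{lemma}\label{lem:pipe}
An instance with $z$ columns and $r$ rows can be solved in $O(L)$ time by $O(zL+r)$ teams.
\end{lemma}

\begin{proof}
Build a $\kappa$-ary tree of height at most $L$ over the columns, with all leaves at height $0$, and identify each node with the set of columns below it. For a node $u$ and a cell $I$, let $\sigma(u,I)$ be the pair of winners of $u$ in the first and last rows of $I$. A column is always stored together with its position in $C$. Call $(u,I)$ \emph{active} if its two winners differ. If they are equal, that column wins throughout $I$. Leaves and single rows are never active.

Among active pairs with a given height $e$ and depth $d$, the first winners are distinct, because the nodes are disjoint and the winners of each node are nondecreasing. Hence an active pair whose first winner has position $j$ can keep a record at address $(e,d,j)$. When created, the record contains $I$ and the values $\sigma(u',I)$ for the children $u'$ of $u$. One bottom-up pass creates the records of depth~$0$.

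We assign a team to each $(e,j)$. In step $e+d$ it processes the record at $(e,d,j)$, if there is one, as follows.
\begin{enumerate}
\item For every child $u'$ of $u$ and every child $I'$ of $I$, obtain $\sigma(u',I')$. If $(u',I)$ is inactive, this equals $\sigma(u',I)$. Otherwise read it from the record of $(u',I)$, which was processed in the previous step and whose address is known from $\sigma(u',I)$.
\item For every $I'$, compute $\sigma(u,I')$ and store it in the current record. If $(u,I')$ is active, create its record.
\end{enumerate}
Every active pair receives a record, since it remains active when its cell is replaced by the parent cell. Each step takes constant time, and each record is consulted by at most one other record. There are at most $2L$ steps, and the table of records can be cleared beforehand in $O(L)$ time.

To produce the output, pass the values $\sigma(\mathrm{root},I)$ down the tree of cells that meet $[0,r)$, one level per step and with one team per cell of the current level.
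\end{proof}

\subsection{Approximate Medians}

For $\kappa=2$, the next lemma is due to Ding~\cite[Lemma~3.1]{ding}, up to constants. We give a short proof for general $\kappa$.

\begin{lemma}\label{lem:median}
Let $h\ge1$, and suppose that $q\ge 2h$ hidden integers in $[0,\kappa^h)$ can be compared with given integers in constant time. In $O(q)$ time, one team can find an integer $y$ such that at least $q/8$ of them are at most $y$ and at least $q/8$ are at least $y$.
\end{lemma}

\begin{proof}
We keep a stack of hidden integers. The $s$-th from the bottom is known to lie in an interval of length $\kappa^{\max(h-s,0)}$, and these intervals are nested. For each new integer, test whether it lies in the top interval, which is taken to be $[0,\kappa^h)$ if the stack is empty. If it does, push it. Unless the top interval has length one, its own interval is the appropriate one of $\kappa$ equal parts, found by $\kappa-1$ simultaneous tests. If it does not, pop the stack and pair the popped integer with the new one. An endpoint of the popped interval is then a \emph{separator} for the pair: one member is at most this value and the other is at least this value.

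At the end, all integers in stack positions $h$ and above equal one known value. Pair them up, with that value as separator. At most $h$ integers are unpaired, so there are at least $q/4$ disjoint pairs. Let $y$ be the median of their separators, found by linear-time selection. At least half of the pairs have a member that is at most $y$, and at least half have a member that is at least $y$.
\end{proof}

\subsection{Splitting and Filtering Blocks}

Fix an instance. A column is \emph{confined} to an interval $J$ of rows if it differs from $w_C(i)$ for every $i\notin J$. We \emph{discard} a column only if it differs from $w_C(i)$ for every $i$. We may also \emph{set aside} a column, to be dealt with later. A \emph{block} $(B,J)$ is a nonempty set $B$ of columns, all confined to a nonempty interval $J$. Its \emph{sentinels} are the winners of $B$ in the first and last rows of $J$.

As in~\cite{ding}, an approximate median of the rows in which pairs of columns change order gives a balanced way of dividing the columns.

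\begin{lemma}\label{lem:split}
Let $h\ge1$, and let $(B,I)$ be a block such that $|B|\le128h$ and $I$ is a cell of depth $d$. Call the cells of depth $\min(d+h,L)$ \emph{strips}. In $O(h)$ time, one team can discard some columns of $B$, set aside $O(1)$ columns, and partition the rest into $O(1)$ blocks. The intervals of these blocks are disjoint and occur in the same order as their columns. Each block is \emph{light}, meaning that it has at most $4h$ columns, or \emph{narrow}, meaning that its interval is one strip.
\end{lemma}

\begin{proof}
Starting with $(B,I)$, we repeatedly divide a block $(X,J)$ that is neither light nor narrow. Here $J$ is a union of at most $\kappa^h$ strips, numbered from $0$. Form $q=\lfloor|X|/2\rfloor\ge2h$ disjoint pairs of columns $u<v$. The hidden integer of a pair is the number $t$ of the first strip in whose last row $v$ beats $u$, or of the last strip if there is no such strip. By~\eqref{eq:tm}, we can compare $t$ with a given integer using $O(1)$ probes. Moreover, $u$ beats $v$ in all strips before $t$, and $v$ beats $u$ in all strips after $t$.

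Find $y$ by Lemma~\ref{lem:median}. Let $J^0$ be strip $y$, and let $J^-$ and $J^+$ be the parts of $J$ before and after it. Set aside the winners $j_1\le j_2$ of $X$ in the first and last rows of $J^0$. By~\eqref{eq:tm}, the columns left of $j_1$ are confined to $J^-$, those between $j_1$ and $j_2$ to $J^0$, and those right of $j_2$ to $J^+$. From the first set, discard the right member of every pair with $t\ge y$. From the third, discard the left member of every pair with $t\le y$. Discard any set whose interval is empty.

The middle block is narrow, and each of the other two has at most $|X|-q/8\le\frac{23}{24}|X|$ columns. The recursion therefore has constant depth, and each division takes $O(h)$ time.
\end{proof}

Our second operation tests blocks against the winners of a sample, as Raman and Vishkin~\cite{rv} do for single columns. Our sample consists of the sentinels. Suppose that we have groups of columns $G_1,\dots,G_g$, each entirely to the left of the next, and a nonempty family of blocks, each contained in one group. Let $Z$ be the set of all their sentinels, and let $R$ be a set of rows that includes the first and last row of every block. Put $x_0=0$. For $a\ge1$, let $x_a$ be the first row $i\in R$ for which $w_Z(i)$ lies to the right of $G_a$, or $\kappa^L$ if there is none. We call a block $(B,[i,i'])$ of $G_a$
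\begin{itemize}
\item \emph{inner} if $x_{a-1}\le i$ and $i'<x_a$;
\item \emph{crossing} if $i<x_{a-1}\le i'$ or $i<x_a\le i'$.
\end{itemize}
Inner blocks of different groups have disjoint intervals.

\begin{lemma}\label{lem:filter}
The columns of a block that is neither inner nor crossing can be discarded.
\end{lemma}

\begin{proof}
Such a block has $i\ge x_a$ or $i'<x_{a-1}$. In the first case $w_Z(i)$ lies to the right of $B$. In row $i$ it beats the sentinel $w_B(i)$, and hence all of $B$. By~\eqref{eq:tm} it beats all of $B$ throughout $[i,i']$. The second case is symmetric, using row $i'$.
\end{proof}

\section{Work-Efficient Matrix Searching}\label{sec:upper}

Until Theorem~\ref{thm:upper}, assume that $n$ is large and $\kappa<\log n$, so that $L\ge\log n/\log\log n$. We aim for $O(L)$ time with $O(n/L)$ teams. Within these bounds we can compute prefix sums and prefix minima of $O(n)$ items. This is standard for $\kappa=2$. On the Common CRCW PRAM, prefix sums of $O(\log n)$-bit integers take $O(\log n/\log\log n)$ time~\cite{cv}, and prefix minima take $O(\log\log n)$ time~\cite{bsv}, both with linear work. We can therefore also compact arrays, and broadcast or take minima within the segments of an array.

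\subsection{Background for Our Approach}

Let $k=128L^5$. We cut the columns into \emph{slabs} of $k$ consecutive columns. Within each slab, we want to confine almost all columns to intervals that seldom overlap. Splitting with $h=L$ and then filtering does this for a constant fraction of the columns in $O(L)$ time. Repeating until only a $1/L$ fraction remains would take $O(L\log L)$ time, which is too slow.

Ding~\cite{ding} also works in slabs of polylogarithmic width, and shortens the median searches by restricting them to sampled rows. We control the length $h$ of a search by a simple rule: it is doubled for the columns on which the search makes progress and halved for the others. The total length along any sequence of outcomes is then $O(L)$. Moreover, so few columns fail that we can reserve separate processors for \emph{every} sequence of outcomes. Eppstein, Goodrich, and Tamassia~\cite{egt} make a tangent search data-oblivious by providing for each of a constant number of such sequences. Here the number of sequences grows with $n$, but their costs form a convergent series.

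\subsection{Running One Task}

A \emph{task} has a \emph{depth} $d<L$, a \emph{capacity} $c\le k$, and a \emph{stride} $h\ge 1$, where $128h$ divides $c$. Its input is a sorted array of at most $c$ columns. Each is labeled with a cell of depth $d$ to which it is confined, and the labels are nondecreasing. We run the task with $c/(128h)$ teams, as follows.
\begin{enumerate}
\item Cut the array into groups of $128h$ consecutive columns, the last possibly smaller, and give each group to a team.
\item If a group has more than one label, \emph{retire} it as a single block, whose interval is the smallest one containing all its labels. Otherwise apply Lemma~\ref{lem:split} to it.
\item Apply Lemma~\ref{lem:filter} to the blocks produced by Lemma~\ref{lem:split}, if any, taking $R$ to be the set of their first and last rows. Retire the inner blocks.
\item The columns of a narrow crossing block \emph{advance}, and take its strip as their new label. The columns of all other crossing blocks \emph{fail}, and keep their labels. Compact the advancing columns and the failing columns into two sorted arrays.
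\end{enumerate}

\begin{lemma}\label{lem:task}
A task runs in $O(h+\log^{O(1)}k)$ time and has the following properties.
\begin{enumerate}
\item[(a)] It sets aside $O(c/h)$ columns and retires $O(c/h)$ blocks, each with at most $128h$ columns. Every row lies in the intervals of at most three of these blocks.
\item[(b)] At most $c/16$ columns fail.
\item[(c)] If $d+h\ge L$, no column advances. Otherwise the advancing columns have nondecreasing labels of depth $d+h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Step~3 sorts $O(c/h)$ rows and searches a totally monotone matrix with $O(c/h)$ rows and columns. With $\Theta(c/h)$ processors this takes $\log^{O(1)}k$ time, for instance by~\cite{ak}. Any concurrent reads of the index lists can be simulated by sorting, within the same bound. The other steps take $O(h+\log k)$ time.

The counts in (a) follow from Lemma~\ref{lem:split}. Since labels are nondecreasing, a row lies in the intervals of at most two groups retired in Step~2. It lies in the interval of at most one inner block.

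For (b), the blocks of a group have disjoint intervals, so at most two are crossing. A failing block is light. Thus at most $8h$ columns fail in each of at most $c/(128h)$ groups.

For (c), if $d+h\ge L$ then a strip is a single row, so a narrow block cannot be crossing. Otherwise, the new labels are in order within each group, by Lemma~\ref{lem:split}. If $[i_1,i_1']$ and $[i_2,i_2']$ are new labels in groups $a<a'$, then $i_1<x_a\le x_{a'-1}\le i_2'$, so the first strip does not come after the second.
\end{proof}

\subsection{Processing a Slab}

Write $L=2^f$. We process a slab by a tree of tasks. The root has parameters $(d,c,h)=(0,k,L)$ and receives the whole slab. A task with parameters $(d,c,h)$ passes
\begin{itemize}
\item its failing columns to a child with parameters $(d,\ c/16,\ h/2)$, and
\item if $d+h<L$, its advancing columns to a child with parameters $(d+h,\ c,\ 2h)$.
\end{itemize}
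A task reached by $f$ failures is not run and has no children. Its input is set aside. The tree and all its parameters depend only on $L$.

\begin{lemma}\label{lem:slab}
In $O(L)$ time, $O(k/L)$ teams can discard some columns of a slab, set aside $O(k/L)$ columns, and partition the rest into $O(k/L)$ blocks. For each row, the blocks whose intervals contain it have $O(L^3)$ columns in total.
\end{lemma}

\begin{proof}
A task reached by $F$ failures and $D$ advances has $c=k/16^F$ and $h=2^{D-F}L$. An advance requires $h<L$, so $D\le F$ throughout the tree. For a task that is run, $h$ and $c/(128h)=2^{4f-3F-D}$ are therefore positive integers. By Lemma~\ref{lem:task}, each task receives a valid input.

A task with $F$ failures is identified by a binary string of length at most $2F$, so there are fewer than $2\cdot4^F$ of them. Consequently
\[
\sum_{\text{tasks}}\frac ch\ \le\ \sum_{F\ge0}2\cdot4^F\cdot\frac{k}{8^FL}\ =\ \frac{4k}{L}.
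\]
Thus we can give every task its own teams. The same sum bounds, up to a constant factor, the number of retired blocks and the number of columns set aside by tasks that are run. The tasks that are not run hold at most $2\cdot4^f k/16^f=2k/L^2$ columns. Fewer than $4^f=L^2$ tasks are run, so Lemma~\ref{lem:task}(a) gives the bound of $O(L^3)$ for each row.

It remains to bound the time. Consider the path from the root to a task that is run and has stride $h^*$. Let $\alpha$ be the sum of the strides on this path that are followed by an advance, and let $\beta$ be the sum of those followed by a failure. Then $\alpha$ is the depth of the last task, so $\alpha<L$. An advance adds $h$ to the stride and a failure subtracts $h/2$, so
\[
0<h^*=L+\alpha-\beta/2 .
\]
Hence $\beta<4L$, and the strides on the path sum to $\alpha+\beta+h^*<6L$.

Allow each task its worst-case running time, and start its children when that time is up. A path has at most $2f$ tasks that are run, so all tasks finish by time $O(L+f\log^{O(1)}k)=O(L)$. The starting times and the assignment of teams and memory to tasks are computed beforehand, in $\log^{O(1)}L$ time, by giving one processor to each of the $O(L^2)$ binary strings of length at most $2f$ and taking prefix sums.
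\end{proof}

\subsection{Our Complete Method}

We first solve instances that have few rows.

\begin{lemma}\label{lem:sparse}
An instance with $r=O(n/k)$ rows can be solved in $O(L)$ time by $O(n/L)$ teams.
\end{lemma}

\begin{proof}
We reduce an instance with $z$ columns to two instances with $O((z+k)/L)$ columns each, on the same rows.
\begin{enumerate}
\item Apply Lemma~\ref{lem:slab} to all slabs in parallel, and collect the sentinels of all blocks in a sorted array~$Z$.
\item Solve the instance with column set $Z$.
\item Apply Lemma~\ref{lem:filter}, with the slabs as groups and with $R$ the set of all rows. The values $x_a$ are obtained from Step~2 by prefix computations. Set aside the columns of the crossing blocks. By Lemma~\ref{lem:slab} there are $O(L^3)=O(k/L)$ of these in each slab.
\item Solve the instance whose column set $E$ consists of all columns that were set aside.
\item For each row $i<r$, return the best column among $w_E(i)$ and the columns of the slab that contains $w_Z(i)$.
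\end{enumerate}
If $Z$ or $E$ is empty, we omit the corresponding computations. To see that Step~5 is correct, suppose that $w_C(i)\notin E$. Then it belongs to an inner block of some slab $G_a$, and the interval of this block contains $i$. So $x_{a-1}\le i<x_a$, which means that $w_Z(i)\in G_a$.

In Step~5 we use $k/L$ processors for each row. The rows that need a given slab are consecutive, so segmented broadcasts with $O(rk)=O(n)$ work give each row its own copy of the slab. Apart from Steps~2 and~4, the reduction thus takes $O(L)$ time with $O(n/L)$ teams.

Two levels of this reduction leave four instances with $O(n/L^2)$ columns each. We solve them one after another by Lemma~\ref{lem:pipe}.
\end{proof}

To fill in the other rows, we use a standard form of interpolation. Suppose that we know the winners of rows $0,s,2s,\dots$ and of the last row of an $n\times n$ matrix. Cut the matrix into $s\times s$ \emph{tiles}, padding if necessary. The winners in a band of $s$ rows lie between two consecutive known winners. Call a tile of the band \emph{relevant} if it meets this range of columns. Since winners are nondecreasing, there are at most $2\lceil n/s\rceil$ relevant tiles. Once they are solved, a segmented minimum computation over $O(n)$ candidates gives the winners of all rows.

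\begin{lemma}\label{lem:full}
An $n\times n$ totally monotone matrix can be searched in $O(L)$ time by $O(n/L)$ teams.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sparse} to every $k$-th row and the last row. List the $O(n/k)$ relevant $k\times k$ tiles by prefix sums, and assign $k/L$ processors to each.

Inside each tile, do the same again, with $k$ in place of $n$ and $2$ in place of $\kappa$. This would take $O(\log k)$ time with $O(k/\log k)$ EREW processors, so it takes $O(L)$ time with $k/L$ processors. It leaves $O(k/k')$ tiles of side $k'=O(\log^5k)$. Distribute them evenly among the $k/L$ processors and solve each by SMAWK in $O(k')$ time. This takes $O(L+k')=O(L)$ time. Finally, combine the answers by segmented minima, first within each large tile and then over the whole matrix.
\end{proof}

Choosing $\kappa$ according to the number of processors gives our main upper bound.

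\begin{theorem}\label{thm:upper}
For $1\le p\le n^2$, the row minima of an $n\times n$ totally monotone matrix can be found deterministically in $O(\tau(n,p))$ time by $p$ processors of a Common CRCW PRAM. For $p\le n/\log n$, they can be found in $O(n/p)$ time on an EREW PRAM.
\end{theorem}

\begin{proof}
The second statement follows by slowing down Lemma~\ref{lem:full} with $\kappa=2$. Now let $p>n/\log n$. Put $K=2+(p\log n)/n$, and let $\kappa$ be the largest power of two not exceeding $\max(2,K^{1/6})$. Then $L=O(\log n/\log K)$. If $\kappa<\log n$, use Lemma~\ref{lem:full}, with $O(n\kappa^3/L)$ processors. Otherwise $L=O(\kappa)$, and we use Lemma~\ref{lem:pipe}, with $O(nL\kappa^3)=O(n\kappa^5/L)$ processors. In both cases the time is $O(L)$ and the number of processors is $O(n\kappa^6/\log n)=O(p)$.
\end{proof}

Without concurrent writes, even computing the OR of $n$ bits takes $\Omega(\log n)$ time~\cite{cdr}, and a matrix with identical rows is totally monotone. So the complexity of matrix searching on both the EREW and the CREW PRAM is $\Theta(n/p+\log n)$. As an application, the farthest-neighbor problem of the introduction reduces to searching an $n\times O(n)$ totally monotone matrix whose entries take constant time to compute~\cite{smawk}.

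\begin{corollary}
A farthest vertex for every vertex of a convex $n$-gon can be found deterministically in $O(\log n)$ time by $n/\log n$ CREW processors.
\end{corollary}

\section{A Matching Lower Bound}\label{sec:lower}

We now consider deterministic algorithms that work in \emph{rounds}. In each round the algorithm chooses a set of probes, as an arbitrary function of the earlier answers, and receives their exact values. A PRAM that runs for $T$ steps with $p$ processors uses at most $T$ rounds and $pT$ probes.

Our adversary repeatedly moves to a part of the row range that has received few probes, giving up the columns that were probed there. Ding~\cite[Proposition~3.2]{ding} uses this strategy for threshold queries. To apply it to matrix searching, we must supply numerical answers that reveal nothing about later moves and still form a Monge matrix.

\subsection{A Family of Monge Matrices}

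Let $Q\ge4$ and $T\ge1$ be integers, and put $m=Q^T$ and $\Lambda=4mQ$. For a row $0\le i<m$ with base-$Q$ digits $i_1,\dots,i_T$, most significant first, define
\[
x(i)=\sum_{s=1}^T i_s\Lambda^{T-s}.
\]
This function is increasing. If two rows agree in their first $s$ digits, their values differ by at most $Q\Lambda^{T-s-1}$.

A matrix in our family is specified by a row $i^*$ and a \emph{cutoff} $t_j\in\{1,\dots,T\}$ for each column $0\le j<m$. Let $I_s$ be the interval of rows that agree with $i^*$ in their first $s$ digits, and let $y_s$ be the value of $x$ at the last row of $I_s$. Let $e(i)$ be the first digit position in which $i$ differs from $i^*$, with $e(i^*)=T$. Define
\[
M[i,j]=j\cdot\bigl(Y[i,j]-x(i)\bigr),\qquad\text{where } Y[i,j]=y_{\min(e(i),\,t_j)} .
\]

\begin{lemma}\label{lem:monge}
The matrix $M$ is Monge, and it remains Monge if any one entry is decreased by $1$. Every entry of row $i^*$ is nonnegative, and $M[i^*,j]=0$ whenever $t_j=T$.
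\end{lemma}

\begin{proof}
The second statement holds because $y_s\ge y_T=x(i^*)$ for all $s$. For the first, it suffices to show that the integer
\begin{align*}
\Delta&=M[i,j+1]+M[i+1,j]-M[i,j]-M[i+1,j+1]\\
&=x(i+1)-x(i)+(j+1)\bigl(Y[i,j+1]-Y[i+1,j+1]\bigr)+j\bigl(Y[i+1,j]-Y[i,j]\bigr)
\end{align*}
is always positive. Let $s$ be the first digit position in which $i$ and $i+1$ differ, and put $\delta=Q\Lambda^{T-s-1}$. Then $x(i+1)-x(i)\ge\Lambda^{T-s}-\delta$.

We claim that $|Y[i,j']-Y[i+1,j']|\le\delta$ for every column $j'$. If $e(i)<s$ or $e(i+1)<s$, then $e(i)=e(i+1)$ and the two values are equal. They are also equal if $e(i),e(i+1)\ge s>t_{j'}$. In the remaining case both subscripts are at least $s$, so both are values of $x$ at rows of $I_s$. This proves the claim, and therefore
\[
\Delta\ \ge\ \Lambda^{T-s}-(2j+2)\delta\ \ge\ \Lambda^{T-s}-2m\delta\ =\ \Lambda^{T-s}/2\ >\ 0.\qedhere
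\]
\end{proof}

\subsection{The Adversary}

\begin{lemma}\label{lem:adv}
There is a strategy that answers $T$ rounds of probes consistently with some matrix $M$ of the family and has the following property. If at most $Qm/2$ probes are made in total, then row $i^*$ of $M$ contains two zeros that were not probed.
\end{lemma}

\begin{proof}
Initially all columns are \emph{free}. Before round $s$, the interval $I_{s-1}$ has been chosen, every column that is not free has a cutoff of at most $s-1$, and no free column has been probed in a row of $I_{s-1}$.

Suppose that round $s$ has $W_s$ probes. Among the $Q$ equal parts of $I_{s-1}$, choose as $I_s$ one that receives at most $W_s/Q$ of them. Every free column that is probed in $I_s$ gets cutoff $s$ and ceases to be free. Columns that are still free after round $T$ get cutoff $T$.

We check that these choices determine the answer to each probe $(i,j)$ of round $s$. The values $y_1,\dots,y_s$ are known. If $i\in I_s$, then $t_j$ is known and $t_j\le s\le e(i)$. If $i\notin I_s$, then $e(i)\le s$ is known, and $t_j$ either is known or will be at least $s$. In both cases $\min(e(i),t_j)$ is known and is at most $s$.

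If $\sum_sW_s\le Qm/2$, then at least $m/2\ge2$ columns are free at the end. They have cutoff $T$, and they were not probed in $I_T=\{i^*\}$.
\end{proof}

Placing many copies of this construction along a diagonal keeps the entries short when $T$ is small.

\begin{theorem}\label{thm:lower}
Let $Q\ge4$ and $T\ge1$ be integers with $Q^T\le n$. No deterministic algorithm with at most $T$ rounds and at most $Qn/4$ probes finds a minimum in each row of every $n\times n$ Monge matrix of $O(T^2\log Q+\log n)$-bit integers.
\end{theorem}

\begin{proof}
Cut $\{0,\dots,n-1\}$ into $g=\lfloor n/m\rfloor\ge n/(2m)$ segments of length $m$ and a possibly empty remainder. These define squares along the diagonal. Let $P$ be the symmetric matrix in which $P[i,j]$, for $i\le j$, counts the pairs $i\le a<a'\le j$ such that $a$ and $a'$ lie in different segments. Then $P$ is zero on the diagonal squares and at least $1$ elsewhere. Consider
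\[
P[i,j+1]+P[i+1,j]-P[i,j]-P[i+1,j+1].
\]
For $i<j$ this is $1$ if $i$ and $j+1$ lie in different segments and $0$ otherwise. For $i=j$ it is $2P[i,i+1]$, and the case $i>j$ is symmetric. So it is at least $1$ unless all four entries lie in one diagonal square.

Let $U=m\Lambda^T$. This bounds the absolute values of the entries of $M$, even after one of them is decreased by $1$. Form $A$ from $4UP$ by putting a matrix of the family in each of the $g$ full diagonal squares. By Lemma~\ref{lem:monge} and the preceding paragraph, $A$ is Monge, and it remains so if one entry in one of these squares is decreased by $1$. Its row minima lie in the diagonal squares. Its entries have $2\log n+O(T^2\log Q)$ bits.

Run the strategy of Lemma~\ref{lem:adv} independently in each full square; all other entries are fixed in advance. Some square receives at most $Qn/(4g)\le Qm/2$ probes. One of its rows then has minimum $0$, attained at two entries that were not probed. Decreasing either of them by $1$ makes it the unique minimum of the row. The algorithm gives the same output on these two inputs, so it errs on one.
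\end{proof}

\begin{corollary}\label{cor:lower}
For $1\le p\le n^2$, every deterministic $p$-processor PRAM algorithm for matrix searching takes $\Omega(\tau(n,p))$ time, even on Monge matrices of $O(\log^2n)$-bit integers.
\end{corollary}

\begin{proof}
Writing the output takes $\Omega(1+n/p)$ time. Put $K=2+(p\log n)/n$, $Q=\lceil4K\rceil$, and $T=\lfloor\log_Qn\rfloor$. Then $pT\le p\log n\le Qn/4$ and $T^2\log Q\le\log^2n$. By Theorem~\ref{thm:lower}, more than $T$ steps are needed.
\end{proof}

Taking $Q=\lfloor n^{1/T}\rfloor$ in Theorem~\ref{thm:lower} also shows that a deterministic algorithm with the $O(\log\log n)$ running time of Raman and Vishkin needs $n^{1+\Omega(1/\log\log n)}$ work.

\section{Monge Matrices with Short Entries}\label{sec:short}

The adversary above uses a new numerical scale in every round. We now show that this is unavoidable. Let $A$ be a Monge matrix of integers with absolute values less than $2^b$, where $b\ge3\log n$. We use an Arbitrary CRCW PRAM with constant-time arithmetic on $O(b)$-bit integers, which for polynomially bounded entries is the usual machine. Replacing $A[i,j]$ by $nA[i,j]+j$ preserves the Monge property and the winners, so we assume that the entries of each row are distinct.

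\begin{lemma}\label{lem:scale}
A submatrix with $r\ge2$ rows and $c$ columns, where $r$ is a power of two, can be searched in $O(1+b/\log r)$ time by $c+O(r^9)$ processors.
\end{lemma}

\begin{proof}
The \emph{excess} of an entry is the amount by which it exceeds the minimum of its row. By the Monge property, the difference between two columns is a monotone function of the row. Hence, if a column has excess at most $\varepsilon$ in two rows, it has excess at most $\varepsilon$ in every row between them.

We maintain a power of two $\varepsilon$ and, for each column not yet discarded, an interval to which it is confined and on which its excess is at most $\varepsilon$. Initially every interval contains all rows and $\varepsilon=2^{O(b)}$. A phase sets $\delta=\varepsilon/(4r)$ and proceeds as follows.
\begin{enumerate}
\item The \emph{type} of a column $j$ with interval $[i,i']$ consists of $i$, $i'$, and the residues of $\lfloor A[i,j]/\delta\rfloor$ and $\lfloor A[i',j]/\delta\rfloor$ modulo $4r+1$. Choose one representative of each type that occurs, by a concurrent write into an empty table.
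\item For each row $i$, find the least entry $\mu_i$ among the representatives whose intervals contain $i$.
\item For each type, mark the rows $i$ of its interval in which its representative has an entry of at most $\mu_i+\delta$. Give all columns of the type the smallest interval containing the marked rows, or discard them if no row is marked. Replace $\varepsilon$ by $4\delta=\varepsilon/r$.
\end{enumerate}
There are $O(r^4)$ types, so a phase takes constant time if minima are found by comparing all pairs.

Two columns of the same type differ by at most $\varepsilon=4r\delta$ at each end of their interval. Their rounded values there differ by at most $4r$ and are congruent modulo $4r+1$, so they are equal. Thus the columns differ by less than $\delta$ at both ends, and hence throughout the interval. In particular, the representative of the winner of row $i$ has excess less than $\delta$ in that row. It follows that $\mu_i$ has excess less than $\delta$, and that row $i$ is marked for the type of its winner. In a marked row, every column of the type has excess less than $3\delta$, and this bound extends to the new interval. So the invariant is preserved.

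After $O(1+b/\log r)$ phases we have $\delta\le1$. Step~2 then finds the winners, since excesses are integers.
\end{proof}

\begin{theorem}\label{thm:short}
Let $3\log n\le b\le\log^2n/\log\log n$. The deterministic complexity of searching an $n\times n$ Monge matrix of $b$-bit integers with $n$ processors of an Arbitrary CRCW PRAM is $\Theta(\sqrt{b/\log\log n})$.
\end{theorem}

\begin{proof}
For the lower bound, apply Theorem~\ref{thm:lower} with $Q=\lceil4\log n\rceil$ and $T=\lfloor\gamma\sqrt{b/\log\log n}\rfloor$, for a small constant $\gamma>0$. Then $Q^T\le n$ and $nT\le Qn/4$. The entries constructed in its proof have $2\log n+O(\gamma^2b)\le b$ bits.

For the upper bound, pad $n$ to a power of two. We maintain a division of the rows into bands of $m$ rows, and columns $0=j_0\le j_1\le\dots\le j_{n/m}=n-1$ such that the winners of band $t$ lie in $[j_t,j_{t+1}]$. There is a processor for every row and every column. The processor of a column $j<n-1$ knows the band $t$ with $j_t\le j<j_{t+1}$, and works for that band. Initially $m=n$.

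In one stage, let $r$ be the largest power of two with $r^9\le m$. Each band is cut into $r$ equal bands, and Lemma~\ref{lem:scale} finds the winners of their first rows, which supply the new boundaries. This takes $O(b/\log m)$ time, using the band's $m$ row processors and $c=j_{t+1}-j_t$ column processors.

The column processors learn their new bands in constant time, as follows. Cut their range into at most $r$ pieces of length at most $\lceil c/r\rceil$, and compare every piece with every new range, using $r^2$ processors. A piece that lies within one new range records this range for its columns to read. Each new range meets at most two pieces that it does not contain, and it informs its columns in those pieces directly, using $2\lceil c/r\rceil$ processors. Altogether $O(c+m)$ processors suffice.

We stop as soon as $\log m\le\ell$, where $\ell=\sqrt{b\log\log n}\le\log n$. For large $n$, each stage multiplies $\log m$ by a factor between $8/9$ and $9/10$. The stage times therefore sum to $O(b/\ell)$. At the end, $\log m=\Theta(\ell)$, and so $\log\log m=\Theta(\log\log n)$.

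It remains to solve the relevant $m\times m$ tiles. The first relevant tile of a band is given to the band's row processors. Any other relevant tile of band $t$ starts at a column $j$ with $j_t\le j-1<j_{t+1}$. Thus $j$ determines $t$, and we give the tile to the processors of its own columns, which read $t$ from column $j-1$. By Theorem~\ref{thm:upper}, all tiles are solved in $O(\log m/\log\log m)=O(\ell/\log\log n)$ time. Each row then selects the best of its candidates in $O(\log\log n)$ time, with one processor per candidate~\cite{sv}. The total time is
\[
O\bigl(b/\ell+\ell/\log\log n+\log\log n\bigr)=O\bigl(\sqrt{b/\log\log n}\bigr).\qedhere
\]
\end{proof}

\section{Conclusion}

We have proved matching upper and lower bounds for deterministic searching of square totally monotone matrices on the EREW, CREW, and CRCW PRAM. Randomness gives no asymptotic advantage over our algorithm in the known bounds for exclusive writes, but with concurrent writes it speeds up linear-work algorithms exponentially. Some questions that our methods leave unanswered are the following.
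\begin{itemize}
\item Can a Monge matrix of polynomially bounded integers be searched deterministically with linear work in $O(\sqrt{\log n})$ time? Theorem~\ref{thm:lower} shows that this would be optimal.
\item For $m>n$, a compact description of the row minima of an $m\times n$ totally monotone matrix can be computed sequentially in $O(n\log(2m/n))$ time~\cite{smawk}. What is the trade-off between time and processors for this form of output?
\item Does the lower bound persist for matrices that arise in geometry, such as the distances between the vertices of a convex polygon?
\end{itemize}

\end{document}
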